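\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,tikz-cd}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{deff}[theorem]{Definition}
\newtheorem{rmk}[theorem]{Remark}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\oo}{\mathcal{O}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\sHom}{\mathcal{H}om}
\newcommand{\id}{\mathrm{id}}
\newcommand{\DR}{\mathrm{DR}}
\newcommand{\HKR}{\mathrm{HKR}}
\DeclareMathOperator{\Td}{Td}
\DeclareMathOperator{\Ch}{Ch}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\str}{str}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Crit}{Crit}
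\DeclareMathOperator{\perf}{perf}
\DeclareMathOperator{\cl}{cl}
\begin{document}
\title{On the maps induced on Hochschild and cyclic homology of matrix factorization categories by pushforwards and by arbitrary dg functors}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\varphi:Y\to X$ be a morphism of smooth varieties or orbifolds over $\C$ and let $f$ be a function on $X$. We determine how the pushforward of matrix factorizations with support proper over $X$ acts on Hochschild, negative cyclic and periodic cyclic homology. Under the Hochschild--Kostant--Rosenberg isomorphisms it is multiplication by the relative Todd class followed by the Gysin map of twisted de Rham complexes. The critical loci need not be proper. We deduce a formula for the map induced by every dg functor between two such categories of matrix factorizations.
\end{abstract}

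\section{Introduction}

For a morphism of smooth proper varieties, the HKR isomorphism identifies the pushforward in Hochschild homology with the pushforward in Hodge cohomology corrected by the Todd class (\cite{Markarian}, \cite{Ramadoss}; see also \cite{HSSS}). Matrix factorizations have an HKR isomorphism as well. If $f$ is a function on a smooth variety $X$ with no critical value other than $0$, the negative cyclic complex of $MF(X,f)$ is
$$R\Gamma\big(X,(\Omega_X^\bullet[[u]],\,ud-df\wedge)\big),$$
and the Hochschild complex is obtained by putting $u=0$ (\cite{Efimov}, \cite{CKK}). Nordström \cite{Nordstrom} raised the problem of describing pushforwards in these terms. He solved it in Hochschild homology for the inclusion of a smooth divisor $Y\subset f^{-1}(0)$: the induced map is multiplication by an inverse Todd class, followed by the connecting morphism of the residue sequence.

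We solve the problem for all morphisms, in negative cyclic homology, and for orbifolds. By an \emph{orbifold} we mean a smooth separated Deligne--Mumford stack of finite type over $\C$ on which every coherent sheaf is a quotient of a vector bundle. Every smooth variety is an orbifold, and generic stabilizers are allowed. For a closed subset $W\subset X$, let $CN_W(X,f)$ be the negative cyclic complex of the category $MF_W(X,f)$ of matrix factorizations supported on $W$. Let $\DR_W(IX,f)$ be the twisted de Rham complex above, formed on the inertia stack $IX$ with supports over $W$. For a variety $IX=X$, and the class $\Td$ below is the usual Todd class.

\begin{theorem}\label{main}
Let $\varphi:Y\to X$ be a morphism of orbifolds, $f$ a function on $X$ and $g=\varphi^*f$. Let $Z\subset Y$ be a closed subset which is proper over $X$, and let $W\subset X$ be a closed subset containing $\varphi(Z)$. Put $T_\varphi=T_Y-\varphi^*T_X$. Then the diagram
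$$\begin{tikzcd}[column sep=large]
CN_Z(Y,g)\arrow{rr}{CN(\varphi_*)}\arrow{d}{\HKR}&&CN_W(X,f)\arrow{d}{\HKR}\\
\DR_Z(IY,g)\arrow{r}{\Td(T_\varphi)\,\cdot}&\DR_Z(IY,g)\arrow{r}{(I\varphi)_*}&\DR_W(IX,f)
\end{tikzcd}$$
commutes in the derived category of $\Z/2$-graded $\C[[u]]$-modules. The right vertical arrow is an isomorphism if $W\cap\Crit(f)\subset f^{-1}(0)$, and similarly for the left one.
\end{theorem}

The last condition can always be arranged, because $MF_W(X,f)$ depends only on $W\cap f^{-1}(0)$. Putting $u=0$ gives the statement for Hochschild homology, and inverting $u$ gives the statement for periodic cyclic homology. The morphism $\varphi$ need not be projective or representable.

Since supports are allowed, Theorem \ref{main} applies to the projection $\pi_X:Y\times X\to X$ even when $Y$ is not proper. This leads to a formula for all functors.

\begin{theorem}\label{functors}
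Let $Y,X$ be orbifolds with functions $g,f$ which have no critical value other than $0$. Let $\Phi:MF(Y,g)\to\perf MF(X,f)$ be any dg functor. Then $\Phi\cong\pi_{X*}(K\otimes\pi_Y^*(-))$ for some $K\in\perf MF_V(Y\times X,f-g)$, where $V$ is closed and proper over $X$. Under the HKR isomorphisms, $CN(\Phi)$ is the morphism
$$\alpha\longmapsto (I\pi_X)_*\Big(\Ch_V(K)\cdot (I\pi_Y)^*\big(\Td(T_Y)\cdot\alpha\big)\Big),$$
where $\Ch_V(K)$ is the Chern character of $K$ with supports in $V$.
\end{theorem}

Besides \cite{Nordstrom}, the closest earlier result is due to B.~Kim \cite{Kim}. He proved the case $u=0$ of Theorem \ref{main} for proper morphisms of varieties when both critical loci are proper. Choa, Kim and Sreedhar \cite{CKS} extended his method to Deligne--Mumford quotient stacks, again for $u=0$ and proper critical loci. These proofs use the nondegenerate pairing on the Hochschild homology of a smooth and proper dg category, which is not available in our generality. Shoemaker \cite{Shoemaker} proved a Riemann--Roch theorem for proper morphisms on Grothendieck groups of matrix factorizations, using a topological Chern character.

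Our proof uses no pairing. It follows Grothendieck's reduction to closed immersions and projective bundles, with the deformation to the normal cone of \cite{BFM}. It covers an orbifold by trivial gerbes over varieties, an idea from Toën's proof of Riemann--Roch for stacks \cite{Toen}. The point is to carry out these steps for morphisms of twisted complexes rather than for classes of objects.

\subsection{Summary of paper}
Section 2 recalls matrix factorizations and constructs Gysin maps for twisted de Rham complexes of orbifolds. Section 3 gives a formula for the HKR map and proves its compatibility with products. Section 4 proves the two theorems. Remark \ref{divisor} explains how the theorem of \cite{Nordstrom} is recovered.

\subsection{Notation and conventions}
All dg categories are $\Z/2$-graded, and the Koszul sign rule applies throughout. Signs in Hochschild complexes are those of \cite[Section 2.2]{Nordstrom}. We write $\mathbf D$ for the derived category of $\Z/2$-graded $\C[[u]]$-modules. Functors between categories of factorizations are derived. The bundle $\PP(E)$ parametrizes lines in $E$.

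Orbifolds may be disconnected, and dimensions are taken componentwise. Products and open substacks of orbifolds are orbifolds, and so are smooth stacks that are finite or projective over an orbifold (see \cite{Totaro}). Quasi-coherent cohomology of an orbifold vanishes in large degrees.

\section{Background on dg categories, matrix factorizations and de Rham complexes}

\subsection{Negative cyclic complexes}
For a dg category $\mathscr C$, let $CN(\mathscr C)=(\overline C(\mathscr C)[[u]],b+uB)$, where $\overline C$ is the normalized Hochschild complex. We use three standard properties \cite{Keller}.
\begin{itemize}
\item \emph{Morita invariance.} A dg functor $\mathscr C\to\perf\mathscr C'$ induces a morphism $CN(\mathscr C)\to CN(\mathscr C')$ in $\mathbf D$, which depends only on the quasi-isomorphism class of the corresponding bimodule.
\item \emph{Additivity.} This morphism is additive in exact triangles of bimodules.
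\item \emph{Localization.} A sequence of dg categories which is exact up to direct summands induces an exact triangle.
\end{itemize}
We usually denote a functor and the induced morphism by the same symbol. A morphism between complexes of the form $M[[u]]$ is an isomorphism in $\mathbf D$ if it is one modulo $u$.

\subsection{Global matrix factorizations}\label{mf}
Let $S$ be an orbifold and $U\to S$ an étale surjection from an affine scheme. The fibre powers $U_n=U\times_S\dots\times_SU$, with $n+1$ factors, are affine. For a sheaf $\cG$, let $\cA^q(\cG)$ be the space of families $\omega_n\in\Omega^q(\Delta^n)\otimes\cG(U_n)$ compatible with the simplicial maps. Here $\Omega(\Delta^n)$ denotes polynomial forms on the simplex. The Thom--Sullivan complex is $\cA(\cG)=\bigoplus_q\cA^q(\cG)$, and we denote its differential by $\bar\partial$. For quasi-coherent $\cG$ it computes $R\Gamma(S,\cG)$. Its product is strictly graded commutative and induces the cup product \cite{Navarro}.

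The objects of $MF(S,f)$ are $\Z/2$-graded vector bundles $P$ with an odd endomorphism $\delta$ such that $\delta^2=f$. The morphism complexes are $\cA(\sHom(P,Q))$ with differential $[D,-]$, where $D=\bar\partial+\delta$. The full subcategory $MF_Z(S,f)$ consists of the objects that become zero on $S\setminus Z$. Every object is zero outside $\Crit(f)\cap f^{-1}(0)$. We omit $Z$ from the notation when $Z=S$. Refining $U$ changes all our constructions by compatible quasi-isomorphisms, so we suppress the cover and choose compatible covers when pulling back.

The category $MF(S,f)$ is a dg model for the category of coherent factorizations inside the coderived category of quasi-coherent ones. On the latter we have pullback, pushforward and tensor product. They satisfy the projection formula and Tor-independent base change, as isomorphisms of dg bimodules (see \cite{EP} and \cite[Section 2]{CFGKS}).

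Let $\mathcal I$ be the ideal of $Z$ and let $P\in MF_Z(S,f)$. By Deligne's formula, $\varinjlim R\mathrm{Hom}(\mathcal I^n\otimes P,P)$ is the endomorphism complex of $P|_{S\setminus Z}$, which is acyclic. Hence $P$ is a summand of $P/\mathcal I^nP$ for large $n$. So $MF_Z(S,f)$ is split-generated by coherent factorizations whose components are supported on $Z$. If $Z$ is proper over the target of a morphism $\varphi$, the pushforward of such a factorization is a finite extension of shifts of the coherent factorizations $R^q\varphi_*$. In the situation of Theorem \ref{main} we therefore have
$$\varphi_*:MF_Z(Y,g)\longrightarrow\perf MF_W(X,f).$$
By additivity, tensor product gives an action of $K_0(S)_\Q$ on $CN_Z(S,f)$.

\subsection{Twisted de Rham complexes and Chern classes}
Consider the bounded complex of étale sheaves
$$\Omega_{S,f}=(\Omega_S^\bullet[u],\,ud-df\wedge),$$
with $u$ in degree $0$. We define $\DR_Z(S,f)$ by completing $R\Gamma_Z(S,\Omega_{S,f})$ $u$-adically and reducing the grading modulo $2$. Concretely it is the homotopy fibre of
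$$\cA(\Omega^\bullet_S)[[u]]\longrightarrow\cA(\Omega^\bullet_{S\setminus Z})[[u]],$$
where both complexes have differential $\bar\partial+ud-df$. There are pullbacks, and there are products which add the functions and intersect the supports.

The complex $\Omega_{S,0}$ has the direct summands $\bigoplus_ju^j\Omega_S^{w+j}\cong\Omega_S^{\ge w}$. Thus the commutative ring
$$\mathsf H(S)=\bigoplus_{w\ge0}H^{2w}(S,\Omega_S^{\ge w})$$
acts on every $\DR_Z(S,f)$. Its elements of positive degree are nilpotent.

Let $P$ be a vector bundle or a matrix factorization, and choose a connection on $P|_U$ preserving the grading. Its pullbacks $\nabla_0,\dots,\nabla_n$ to $U_n$ and the barycentric coordinates $t_i$ define an odd operator $\nabla=\sum t_i\nabla_i$ on $\cA(\Omega_S^\bullet\otimes P)$. Put
\begin{equation}\label{curvature}
R=u\nabla^2+[\nabla,D]\ \in\ \cA(\Omega_S^{\ge1}\otimes\sHom(P,P))[u].
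\end{equation}
For a vector bundle $E$ we take $\delta=0$. Then $c(E)=\det(1-R)$ and $\ch(E)=\str e^{-R}$ are the Chern--Weil classes in $\mathsf H(S)$. As usual, $c$ is multiplicative in exact sequences and $c_1$ is additive in tensor products of line bundles.

\subsection{Gysin maps}
\begin{prop}\label{gysin}
For $\varphi,f,g,Z,W$ as in Theorem \ref{main} there are morphisms
$$\varphi_*:R\Gamma_Z(Y,\Omega_{Y,g})[2\dim Y]\longrightarrow R\Gamma_W(X,\Omega_{X,f})[2\dim X],$$
and hence morphisms $\DR_Z(Y,g)\to\DR_W(X,f)$, with the following properties.
\begin{enumerate}
\item[(G1)] They are compatible with composition, enlargement of supports and étale base change. If $\varphi$ is finite étale of degree $m$, then $\varphi_*1=m$.
\item[(G2)] We have $\varphi_*(\varphi^*\alpha\cdot\beta)=\alpha\cdot\varphi_*\beta$, as morphisms out of the tensor product of the two complexes. Each factor may have its own function and support.
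\item[(G3)] If $\varphi$ is the inclusion of a smooth divisor, then $\varphi_*1=c_1(\oo_X(Y))$. Up to a universal sign, $\varphi_*$ is the connecting morphism of the residue sequence.
\item[(G4)] Pushforward along a closed immersion commutes with pullback along a morphism transversal to it.
\end{enumerate}
\end{prop}

\begin{proof}
For a separated scheme $V$ of finite type, possibly singular, consider the de Rham--residue complex $\cF_V=\sHom(\Omega_V^\bullet,\cK_V)$ of El Zein and Yekutieli. The residue complex $\cK_V$ is a direct sum of injective hulls indexed by the points of $V$, so $\cF_V$ is also a direct sum over points. We use the following facts from \cite[Sections 1--5]{Yekutieli}.
\begin{itemize}
\item $\cF_V$ is an étale sheaf of graded $\Omega_V^\bullet$-modules with two anticommuting differentials. The first, $d'$, satisfies the Leibniz rule over $d$. The second, $d''$, is $\Omega_V^\bullet$-linear. If $V$ is smooth, multiplication by the fundamental class $\Omega_V^\bullet[2\dim V]\to\cF_V$ takes $d$ to $d'$. With respect to $d''$ it is the Cousin resolution of each $\Omega^p_V$.
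\item Every $a:V'\to V$ has an $\Omega_V^\bullet$-linear trace $\Tr_a:a_*\cF_{V'}\to\cF_V$, which sends the summand of a point to the summand of its image. Traces are transitive and commute with étale base change and with $d'$. They commute with $d''$ on sections whose support is proper over $V$.
\item If $a$ is finite, then $a_*\cF_{V'}=\sHom(a_*\Omega^\bullet_{V'},\cK_V)$ and $\Tr_a$ is dual to pullback of forms. If $a$ is étale, then $\Tr_aa^*$ multiplies the summand of a point by the degree of the fibre over it.
\end{itemize}

\emph{Traces for orbifolds.} Descent defines $\cF_Y$ for an orbifold $Y$, and $\Tr_a$ for a morphism $a$ from a scheme to $Y$. Write $F(Y)=\Gamma(Y,\cF_Y)$. Let $v:U\to Y$ be an affine étale cover and $p_0,p_1:U_1\to U$ the projections. We claim that
$$F(U_1)\xrightarrow{\ \Tr_{p_0}-\Tr_{p_1}\ }F(U)\xrightarrow{\ \Tr_v\ }F(Y)\longrightarrow0$$
is exact. This can be checked over each point $y$ of $Y$. Let $m>0$ be the degree of $v$ over $y$. Then $\Tr_vv^*=m$ gives surjectivity. If $\alpha$ lies over $y$ and $\Tr_v\alpha=0$, then
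$$(\Tr_{p_0}-\Tr_{p_1})p_0^*\alpha=m\alpha-v^*\Tr_v\alpha=m\alpha,$$
which proves the claim.

So there is a unique $\Tr_\varphi:F(Y)\to F(X)$ with $\Tr_\varphi\Tr_v=\Tr_{\varphi v}$. For every $a:T\to Y$ with $T$ a scheme we have $\Tr_\varphi\Tr_a=\Tr_{\varphi a}$, as one sees by composing with the surjection $F(T\times_YU)\to F(T)$. Hence these traces are transitive and independent of $v$. The construction commutes with étale base change on $X$. It gives an $\Omega_X^\bullet$-linear map $\varphi_*\cF_Y\to\cF_X$ which commutes with $d'$.

To treat $d''$, choose a finite surjection $\pi:T\to Y$ from a reduced scheme \cite[Theorem 16.6]{LMB}. It is generically étale over $Y$, so $\Omega_Y^\bullet\to\pi_*\Omega_T^\bullet$ is injective. Dualizing shows that $F(T\times_YU)\to F(U)$ is surjective over each point. Therefore so is $\Tr_\pi$. Both $\Tr_\pi$ and $\Tr_{\varphi\pi}$ commute with $d''$ on sections supported on $\pi^{-1}Z$. It follows that $\Tr_\varphi$ commutes with $d''$ on sections supported on $Z$.

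The formula $\Tr_vv^*=m$ makes each point summand of $\cF_Y$ a direct summand of a quasi-coherent sheaf pushed forward from the affine scheme $U$. So it has no higher cohomology. The same holds on every open substack, and restriction to an open substack is surjective on sections. Thus $(\cF_Y[u],\,ud'-dg+d'')$ is a $\Gamma_Z$-acyclic resolution of $\Omega_{Y,g}[2\dim Y]$. We define $\varphi_*$ by $\Tr_\varphi$. This gives (G1), and linearity of the map of sheaves gives (G2).

\emph{Closed immersions.} Let $\varphi$ be a closed immersion of codimension $c$. The local cohomology of $\Omega_X^p$ along $Y$ is concentrated in degree $c$. Therefore $\varphi_*$ is induced by a map of complexes of sheaves
$$\Omega_{Y,g}[-2c]\longrightarrow\mathcal H^c_Y(\Omega_{X,f})[-c]\simeq R\underline\Gamma_Y\Omega_{X,f},\qquad\alpha|_Y\mapsto\alpha\cdot\cl(Y).$$
Here $\mathcal H^c_Y$ is applied termwise and $\cl(Y)$ is a section of $\mathcal H_Y^c(\Omega_X^c)$.

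If $c=1$ and $x$ is a local equation, then $\cl(Y)=\pm dx/x$, with a sign depending only on $\dim X$. Up to a universal sign, the class of $dx/x$ maps to $c_1(\oo_X(Y))$. We multiply the fundamental classes in each dimension by a sign, chosen by induction on the dimension, so that $\varphi_*1=c_1(\oo_X(Y))$ holds with one and the same formula for $\cl(Y)$ in all dimensions. This does not affect (G1) or (G2). Since $\Omega_X^\bullet(\log Y)/\Omega^\bullet_X\subset\mathcal H_Y^1(\Omega^\bullet_X)$, we obtain (G3).

For (G4) it suffices that $\cl(Y)$ commutes with transversal pullback, which is a local statement. It is clear for $c=1$. In general $Y$ is locally a transversal intersection of $c$ smooth divisors. By (G1), (G2) and the case $c=1$, the section $\cl(Y)$ is the product of their classes, and products commute with pullback.
\end{proof}

For proper $\varphi$ the Gysin map sends $\mathsf H(Y)$ to $\mathsf H(X)$, shifting $w$ by $\dim X-\dim Y$.

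\begin{lemma}\label{chern}
Let $E$ be a vector bundle on $S$ with Chern roots $x_1,\dots,x_m$. Let $p:\PP(E)\to S$ be the projection and $h=c_1(\oo(1))$.
\begin{enumerate}
\item[(i)] For $G\in\mathsf H(S)[[h]]$ we have $p_*G(h)=\Res_{h=0}\,G(h)\,dh/\prod_j(h+x_j)$.
\item[(ii)] For a subbundle $E'\subset E$, the Gysin image of $1$ under $\PP(E')\to\PP(E)$ is the top Chern class of $(E/E')(1)$.
\end{enumerate}
\end{lemma}
\begin{proof}
If $E/E'$ has a full flag, (ii) follows by iterating (G2) and (G3). For $j<m-1$ we have $p_*h^j=0$ for degree reasons. The class $p_*h^{m-1}$ is a locally constant function. It equals $1$, because étale locally $h^{m-1}$ is the class of a section. Also $\prod_j(h+x_j)=c_m(E(1))=0$, since $E(1)$ has a nowhere vanishing section. These three facts give (i).

It follows that $p^*$ is injective on $\mathsf H$, so the splitting principle holds. Together with (G4) it gives (ii) in general.
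\end{proof}

\section{Cyclic homology of categories of matrix factorizations}

\subsection{The trace map}
From now on an object of $MF(S,f)$ comes with a connection on $U$. The morphisms are unchanged, so this replaces the category by an equivalent one. Write $a'=[\nabla,a]$ for a morphism $a$. With $R$ as in (\ref{curvature}), define
\begin{equation}\label{jlo}
\tr(a_0[a_1|\cdots|a_n])=\sum_{j_0,\dots,j_n\ge0}\frac{(-1)^J}{(n+J)!}\str\big(a_0R^{j_0}a_1'R^{j_1}\cdots a_n'R^{j_n}\big),
\end{equation}
where $J=j_0+\dots+j_n$. Only terms with $n+J\le\dim S$ contribute. This formula is due to Brown and Walker \cite{BW} in the affine case, and to Chung, Kim and Kim \cite{CKK} for Čech complexes of varieties. We need it for the commutative model $\cA$, so we verify it using Quillen's algebra cochains \cite{Quillen}.

\begin{lemma}\label{chainmap}
The map $\tr:CN(S,f)\to\DR(S,f)$ is a chain map. The same holds if we drop the condition $\delta^2=f$ and use the complex of the second kind of the resulting category with curvature $\delta^2-f$.
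\end{lemma}
\begin{proof}
The bar differential $b'$ is the coderivation whose components are
$$[\,]\mapsto[D^2-f],\qquad[a]\mapsto-\big[[D,a]\big],\qquad[a_1|a_2]\mapsto(-1)^{|a_1|+1}[a_1a_2].$$
Consider linear maps from composable words to morphisms with coefficients in $\cA(\Omega_S^\bullet)[u]$. They form an algebra under convolution, with the derivation $\partial\phi=-(-1)^{|\phi|}\phi\circ b'$. Let $\theta$ be the odd element which sends $[a]$ to $a$ and all other words to zero. The definition of $b'$ says that
$$\partial\theta+[D,\theta]-\theta^2=D^2-f.$$
Put $\mathcal R=R-[\nabla,\theta]$. The Jacobi identity gives
$$\partial\mathcal R+[D+u\nabla-\theta,\mathcal R]=\big[\nabla,\ \partial\theta+[D,\theta]-\theta^2-D^2\big]=-df.$$
Since $df$ is central, $\Theta=e^{-\mathcal R}$ satisfies
$$[D+u\nabla,\Theta]=df\,\Theta+\Theta\circ b'+\theta\Theta-\Theta\theta.$$
Formula (\ref{jlo}) reads $\tr(a_0x)=\str(a_0\Theta(x))$ for a word $x$. Hence
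\begin{align*}
(\bar\partial+ud-df)\tr(a_0x)={}&\str\big([D,a_0]\Theta(x)\big)\\
&+(-1)^{|a_0|}\str\big(a_0(\Theta\circ b'+\theta\Theta-\Theta\theta)(x)\big)\\
&+u\str\big(a_0'\Theta(x)\big).
\end{align*}
By cyclicity of the supertrace, the first two lines equal $\tr(b(a_0x))$. In $\tr(B(a_0x))$, a product of $m$ factors $R$ and $a_i'$ beginning with $a_0'$ occurs in its $m$ cyclic rotations, each with coefficient $(-1)^J/m!$. These add up to its coefficient $(-1)^J/(m-1)!$ in $\str(a_0'\Theta(x))$. So the last line is $u\tr(B(a_0x))$.
\end{proof}

The map $\tr$ commutes strictly with pullback. To include supports, let $\widetilde{CN}_Z(S,f)$ be the homotopy fibre of the restriction
$$CN_Z(S,f)\longrightarrow CN_\emptyset(S\setminus Z,f).$$
The target is acyclic, so $\widetilde{CN}_Z\to CN_Z$ is a quasi-isomorphism. Applying $\tr$ on $S$ and on $S\setminus Z$ defines
$$\tr:CN_Z(S,f)\longrightarrow\DR_Z(S,f)$$
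in $\mathbf D$. It is compatible with pullback and with enlargement of $Z$.

\begin{prop}\label{scheme}
Let $S$ be a smooth separated scheme of finite type.
\begin{enumerate}
\item[(i)] If $\Crit(f)\subset f^{-1}(0)$, then $\tr:CN(S,f)\to\DR(S,f)$ is the HKR isomorphism of \cite{Efimov} and \cite{CKK}. Modulo $u$ it is that of \cite[Section 3.3]{Nordstrom}.
\item[(ii)] For any $f$ and any closed $Z\subset f^{-1}(0)$, the map $\tr:CN_Z(S,f)\to\DR_Z(S,f)$ is an isomorphism.
\end{enumerate}
\end{prop}
\begin{proof}
The isomorphism in those papers is obtained by restricting to a finite affine open cover and using, on each intersection $O$, the quasi-isomorphisms
$$\overline C(MF(O,f))\to\overline C^{II}(qMF(O,f))\leftarrow\overline C^{II}(\oo(O),-f)\to\Omega^\bullet(O).$$
Here $qMF$ is the curved category of Lemma \ref{chainmap}. The middle arrow is the inclusion of the object $(\oo,0)$, and the last arrow is $a_0[a_1|\cdots|a_n]\mapsto a_0\,da_1\cdots da_n/n!$. By that lemma, $\tr$ is defined on the first three terms, compatibly with the arrows and with restriction. On $(\oo,0)$ with the connection $d$ we have $R=0$, so $\tr$ is the last arrow. This proves (i).

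For (ii), we may delete the finitely many critical fibres other than $f^{-1}(0)$, by excision on both sides. The sequence $MF_Z(S,f)\to MF(S,f)\to MF(S\setminus Z,f)$ is exact up to summands \cite{EP}. Now apply localization and (i) for $S$ and $S\setminus Z$.
\end{proof}

\subsection{Products}
\begin{lemma}\label{products}
\begin{enumerate}
\item[(i)] For a vector bundle $E$ we have $\tr\circ(E\otimes-)=\ch(E)\cdot\tr$ on $CN_Z(S,f)$.
\item[(ii)] Let $K\in\perf MF_Z(S,f_1)$, and let $[1_K]$ be its class in $H^0CN_Z(S,f_1)$. Then
$$\tr\circ(K\otimes-)=\tr[1_K]\cdot\tr:\ CN(S,f_2)\longrightarrow\DR_Z(S,f_1+f_2).$$
\end{enumerate}
\end{lemma}
Part (ii) is needed only for Theorem \ref{functors}. Its proof uses the shuffle computation familiar from the JLO character \cite{Uuye}.
\begin{proof}
Formula (\ref{jlo}) can be written as
\begin{equation}\label{integral}
\int_{0\le t_1\le\dots\le t_n\le1}\str\big(a_0e^{-t_1R}a_1'e^{-(t_2-t_1)R}\cdots a_n'e^{-(1-t_n)R}\big)\,dt.
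\end{equation}
Give a tensor product $P_1\otimes P_2$ the product connection. Then $R=R_1\otimes1+1\otimes R_2$. Since $\cA$ is graded commutative, operators on different factors graded commute, and the supertrace is multiplicative. Thus (i) holds at the chain level, both on $S$ and on $S\setminus Z$.

For (ii) we use the natural Künneth map $x\times y=\mathrm{sh}(x,y)+u\,\mathrm{sh}'(x,y)$, formed from shuffles and cyclic shuffles (\cite[Section 4.3]{Loday}, \cite{Shklyarov}), followed by the tensor product functor. Shuffles triangulate a product of simplices, so (\ref{integral}) gives $\tr\mathrm{sh}(x,y)=\tr x\cdot\tr y$.

Next, $\tr(Bx)$ is an integral over configurations in $\mathbb R/\Z$, with one point for each letter of $x$, in the given cyclic order. Its integrand is invariant under rotation. The expression $\tr\mathrm{sh}'(x,y)$ is the integral of the product of two such integrands. Its domain consists of the pairs of configurations for which the point of the initial letter of $x$ precedes that of $y$ in $[0,1)$. By rotation invariance this is half of the full integral. Hence
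$$\tr(x\times y)=\tr x\cdot\tr y\pm(-1)^{|x|}\tfrac u2\tr(Bx)\cdot\tr(By)$$
with a universal sign. By naturality this also holds for $x\in\widetilde{CN}_Z(S,f_1)$.

Let $x$ be a cycle there representing $[1_K]$. In normalized complexes $1_K\times-$ is the map induced by $K\otimes-$. By naturality and Morita invariance, $x\times-$ represents the same morphism in $\mathbf D$. Differentiating $(b+uB)x=0$ in $u$ gives $Bx=-(b+uB)\partial_ux$, so $\tr(Bx)$ is a boundary. Since $y\mapsto\tr(By)$ is an odd chain map, the last term in the display is null-homotopic as a map of $y$.
\end{proof}

\subsection{The HKR map of an orbifold}
Let $\rho:IX\to X$ be the inertia stack. It is an orbifold and $\rho$ is finite. We use the same letters for functions and supports on $X$ and their pullbacks to $IX$. Each quasi-coherent sheaf on $IX$ has a canonical automorphism of finite order. The eigensheaves with eigenvalue $\lambda\neq1$ have no cohomology, since their pushforward to the coarse space vanishes. Therefore $MF_W(IX,f)$ is an orthogonal sum of subcategories indexed by the eigenvalues. Let $\sigma$ be the automorphism of $CN_W(IX,f)$ which is $\lambda$ on the summand indexed by $\lambda$. The next definition follows \cite{Baranovsky}, \cite{Toen} and \cite{CKS}.

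\begin{deff}
We put $\HKR=\tr\circ\,\sigma\circ\rho^*:CN_W(X,f)\to\DR_W(IX,f)$. For $K\in\perf MF_W(X,f)$ we put $\Ch_W(K)=\HKR[1_K]$.
\end{deff}

For a vector bundle $E$ on $X$, write $\rho^*E=\bigoplus E_\lambda$. Let $x_j$ run through the Chern roots of all the $E_\lambda$, and let $\lambda_j$ be the corresponding eigenvalues. Define classes in $\mathsf H(IX)$ by
$$\Ch(E)=\sum_j\lambda_je^{x_j},\qquad
\Td(E)=\prod_{\lambda_j=1}\frac{x_j}{1-e^{-x_j}}\prod_{\lambda_j\ne1}\frac1{1-\lambda_j^{-1}e^{-x_j}}.$$
The class $\Td(E)$ is invertible and multiplicative in exact sequences, so it extends to $K_0(X)$. The splitting principle gives
\begin{equation}\label{koszul}
\sum_a(-1)^a\Ch(\Lambda^aE^\vee)=c_{\mathrm{top}}(E_1)\,\Td(E)^{-1}.
\end{equation}

Eigenvalues are preserved by $(I\varphi)^*$ and multiply under tensor product. So Lemma \ref{products} implies
\begin{equation}\label{linear}
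\HKR\circ\varphi^*=(I\varphi)^*\circ\HKR,\qquad\HKR(\xi\cdot-)=\Ch(\xi)\cdot\HKR
\end{equation}
for $\xi\in K_0(X)_\Q$, and
\begin{equation}\label{kernel}
\HKR\circ(K\otimes-)=\Ch_W(K)\cdot\HKR.
\end{equation}
An HKR theorem for orbifolds is proved in \cite{CKS}. We do not need to assume it: the invertibility of our map will follow from the Riemann--Roch formula.

\section{Main problem}

\subsection{Setup}
For $\varphi:Y\to X$ and $f,Z,W$ as in Theorem \ref{main}, put
$$\varphi_!=(I\varphi)_*\big(\Td(T_\varphi)\cdot-\big),\qquad e(\varphi)=\HKR\circ\varphi_*-\varphi_!\circ\HKR.$$
Call $\varphi$ \emph{good} if $e(\varphi)=0$ in $\mathbf D$ for all such $f,Z,W$. By (G1) and (G2) we have $(\chi\varphi)_!=\chi_!\varphi_!$, and therefore
\begin{equation}\label{cocycle}
e(\chi\varphi)=e(\chi)\circ\varphi_*+\chi_!\circ e(\varphi).
\end{equation}
If $Z$ is proper over the target of $\chi$, then $\varphi(Z)$ is closed and proper over that target, and it can serve as the intermediate support. Hence a composite of good morphisms is good.

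An open immersion $j$ is good. Indeed, we may take $W=Z$. Then $(Ij)^*$ is an isomorphism by excision, and $(Ij)^*e(j)=0$ because restriction is left inverse to pushforward on both sides.

If $\varphi$ is proper, it suffices to consider $Z=\varphi^{-1}W$. In that case the two projection formulas and (\ref{linear}) give, for $\xi\in K_0(Y)_\Q$,
\begin{equation}\label{test}
e(\varphi)\circ(\xi\cdot\varphi^*)=\big(\Ch(\varphi_*\xi)-\varphi_!\Ch(\xi)\big)\cdot\HKR.
\end{equation}
The class in parentheses lies in $\mathsf H(IX)$ and does not involve $f$ or $W$.

\subsection{Two kinds of projections}
\begin{lemma}\label{projections}
Every projective bundle $p:\PP(E)\to X$ is good, and so is every projection $p:B\mu_r\times X\to X$.
\end{lemma}
\begin{proof}
Let $E$ have rank $m$. The Koszul resolution of the diagonal of $\PP(E)\times_X\PP(E)$, together with additivity, gives
$$\id=\sum_{a=0}^{m-1}(-1)^a\,\oo(-a)\cdot p^*p_*\big(\Omega^a_{\PP(E)/X}(a)\cdot-\big)$$
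on $CN_{p^{-1}W}(\PP(E),p^*f)$. By (\ref{test}), it suffices to show that $p_!\Ch(\oo(-a))$ is $1$ for $a=0$ and is $0$ for $0<a<m$.

The inertia stack of $\PP(E)$ is the disjoint union of the projective bundles $\PP(E_\lambda)$ over $IX$. On $\PP(E_\lambda)$ put $h=c_1(\oo(1))$ and $z=\Ch(\oo(-1))=\lambda e^{-h}$. Put $y_j=\lambda_j^{-1}e^{-x_j}$. The Euler sequence gives
$$\Td(T_p)=\Td(E(1))=\frac{\prod_{\lambda_j=\lambda}(h+x_j)}{\prod_{j=1}^m(1-zy_j)},$$
which is a power series in $h$. By Lemma \ref{chern}(i) and $dh=-dz/z$,
$$p_!\Ch(\oo(-a))=-\sum_\lambda\Res_{z=\lambda}\frac{z^{a-1}\,dz}{\prod_{j=1}^m(1-zy_j)}.$$
After expansion in the nilpotent classes $x_j$, this is a rational form in $z$. It is regular at infinity because $a<m$. Its only possible pole other than the eigenvalues is $z=0$, where the residue is $1$ for $a=0$ and $0$ for $a>0$. The residue theorem proves the claim.

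For $B\mu_r\times X$, decomposition by characters $\eta$ of $\mu_r$ gives $\id=\sum_\eta\eta\cdot p^*p_*(\eta^{-1}\cdot-)$. The inertia stack consists of copies of $B\mu_r\times IX$ indexed by $\zeta\in\mu_r$. On each copy the Gysin image of $1$ is $1/r$, by (G1) applied to the cover $IX\to B\mu_r\times IX$ of degree $r$. So
$$p_!\Ch(\eta)=\frac1r\sum_\zeta\eta(\zeta)=\Ch(p_*\eta),$$
and (\ref{test}) applies again.
\end{proof}

\subsection{Closed immersions}
\begin{lemma}\label{zero}
Let $N$ be a vector bundle on $Y$, let $p:P=\PP(N\oplus\oo)\to Y$ be the projection, and let $s:Y\to P$ be the section $\PP(\oo)$. Then $e(s)=0$ whenever the function and the support on $P$ are pulled back from $Y$.
\end{lemma}
\begin{proof}
Since $s^*p^*=\id$, formula (\ref{test}) reduces the claim to $\Ch(s_*\oo)=s_!1$. The image of $s$ is the zero locus of the regular section $\oo(-1)\to N$ of $N(1)$. By (\ref{koszul}),
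$$\Ch(s_*\oo)=c_{\mathrm{top}}\big(N(1)_1\big)\Td(N(1))^{-1}.$$
On a component $\PP(N_\lambda)$ of $IP$ with $\lambda\ne1$, the invariant part $N(1)_1$ is $N_\lambda(1)$. It has a nowhere vanishing section, so its top Chern class is zero. On $\PP(N_1\oplus\oo)$ the invariant part is $N_1(1)$, whose top Chern class is $(Is)_*1$ by Lemma \ref{chern}(ii). As $s^*N(1)=N$ is the normal bundle of $s$, property (G2) gives
$$\Ch(s_*\oo)=(Is)_*\big(\Td(N)^{-1}\big)=s_!1.\qedhere$$
\end{proof}

The complexes $\DR$ are not $\mathbb A^1$-invariant, so we deform over $\PP^1$ and use linear equivalence of divisors.

\begin{prop}\label{closed}
Every closed immersion $i:Y\to X$ of orbifolds is good.
\end{prop}
\begin{proof}
Let $M$ be the blow-up of $X\times\PP^1$ along $Y\times\infty$, with projection $q:M\to X$. Let $j:Y\times\PP^1\to M$ be the usual closed immersion. All functions and supports below are pulled back from $f$ and $W$.

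The fibre of $M$ over $0$ is a divisor $\iota_0:X\to M$. The fibre over $\infty$ is the union of two smooth divisors
$$\iota_1:P=\PP(N_{Y/X}\oplus\oo)\to M,\qquad\iota_2:\widetilde X=\mathrm{Bl}_YX\to M.$$
These three divisors are transversal to $j$. The base changes of $j$ are $i$, the section $s$ of Lemma \ref{zero}, and the inclusion of the empty substack.

For a closed immersion $Y'\subset X'$ of orbifolds we have $IY'=Y'\times_{X'}IX'$, and the normal bundle of $IY'$ in $IX'$ is the invariant part of $N_{Y'/X'}$. So the three squares remain cartesian and transversal after passing to inertia stacks. Put
$$\epsilon=e(j)\circ\mathrm{pr}_Y^*:\ CN_{W\cap Y}(Y,g)\longrightarrow\DR_{q^{-1}W}(IM,q^*f).$$
Base change for factorizations, (G4), (\ref{linear}) and Lemma \ref{zero} give
\begin{equation}\label{restrictions}
(I\iota_0)^*\epsilon=e(i),\qquad(I\iota_1)^*\epsilon=e(s)=0,\qquad(I\iota_2)^*\epsilon=0.
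\end{equation}

Let $M'$ be the union of the connected components of $IM$ which dominate $\PP^1$. The fibre of $M'$ over $0$ is the smooth divisor $IX$. Write its fibre over $\infty$ as $\sum m_\Sigma\Sigma$, with prime divisors $\Sigma$. Each $\Sigma$ is an irreducible component of $IP\cup I\widetilde X$, hence a connected component of one of the smooth stacks $IP$ and $I\widetilde X$. Thus $\Sigma$ is smooth, and (\ref{restrictions}) shows that $\iota_\Sigma^*\epsilon=0$ for its inclusion $\iota_\Sigma$ in $IM$.

The divisors $IX$ and $\sum m_\Sigma\Sigma$ are linearly equivalent on $IM$. By (G2) and (G3),
$$(I\iota_0)_*e(i)=c_1(\oo(IX))\cdot\epsilon=\sum_\Sigma m_\Sigma\,c_1(\oo(\Sigma))\cdot\epsilon=\sum_\Sigma m_\Sigma\,\iota_{\Sigma*}\iota_\Sigma^*\epsilon=0.$$
Since $q$ is proper and $q\iota_0=\id$, applying $(Iq)_*$ gives $e(i)=0$.
\end{proof}

\subsection{Covering by elementary orbifolds}
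Call an orbifold \emph{elementary} if it is a finite disjoint union of stacks $T\times B\mu_r$, with $T$ a smooth quasi-projective variety.

\begin{lemma}\label{elementary}
Every morphism from an elementary orbifold to an orbifold is good.
\end{lemma}
\begin{proof}
It suffices to treat $\varphi:T\times B\mu_r\to X$. Embed $T$ as a closed subscheme of an open subset $O\subset\PP^n$. The diagonal of $X$ is finite, so the graph morphism
$$\gamma:T\times B\mu_r\longrightarrow X_1=O\times B\mu_r\times X$$
is finite. Choose a vector bundle $E$ on $X_1$ and a surjection $E^\vee\to\gamma_*\oo$. This embeds $T\times B\mu_r$ in the total space of $E$. Its image is closed in $\PP(E\oplus\oo)$ because $\gamma$ is proper. Now $\varphi$ is the composite
$$T\times B\mu_r\hookrightarrow\PP(E\oplus\oo)\to X_1\hookrightarrow\PP^n\times B\mu_r\times X\to B\mu_r\times X\to X,$$
and each arrow has been shown to be good.
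\end{proof}

\begin{lemma}\label{cover}
For every orbifold $Y$ there are an elementary orbifold $Y'$, a proper morphism $\psi:Y'\to Y$ and a class $\xi\in K_0(Y')_\Q$ with $\psi_*\xi=1$.
\end{lemma}
\begin{proof}
Write $G_0$ for the Grothendieck group of coherent sheaves, which equals $K_0$ for an orbifold. We show by noetherian induction that, for every closed substack $V\subset Y$, the space $G_0(V)_\Q$ is spanned by proper pushforwards from elementary orbifolds. The lemma is the case $V=Y$, after taking a finite disjoint union.

By dévissage we may assume that $V$ is integral. The generic fibre $V_0$ of $V$ over its coarse space is a gerbe over a function field $L_0$. The kernel of $G_0(V)\to G_0(V_0)$ is generated by sheaves on smaller closed substacks. So it suffices to span $G_0(V_0)_\Q$ by restrictions of such pushforwards.

Over a finite extension $L$ of $L_0$, the gerbe becomes $BG_L$ for a finite group $G$. The pushforward $G_0(BG_L)_\Q\to G_0(V_0)_\Q$ is surjective, since its composite with pullback is $[L:L_0]$. As $L$ contains $\C$, the group $G_0(BG_L)$ is the complex representation ring of $G$. By Artin's induction theorem, $G_0(V_0)_\Q$ is therefore spanned by pushforwards of characters along maps $(B\mu_r)_L\to V_0$. Replacing $L$ by a finite extension multiplies such a class by a positive integer.

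Fix one of these maps. A generator of $\mu_r$ gives an $L$-point of $IV$. After enlarging $L$, lift it to a scheme which is finite and surjective over $IV$, and normalize the closure of its image in $L$. Chow's lemma and resolution of singularities then give a smooth quasi-projective variety $T$, with function field $L$, and a proper map $T\to IV$ extending the point.

This map consists of an object of $V(T)$ and an automorphism of it. The $r$-th power of the automorphism is the identity at the generic point, hence everywhere. So we obtain a morphism $T\times B\mu_r\to V$. It is proper because $T\to V$ is proper. Over $V_0$ it is the given map $(B\mu_r)_L\to V_0$, and every character of $\mu_r$ extends to $T\times B\mu_r$. This completes the induction.
\end{proof}

\subsection{Main theorem}
We can now prove Theorem \ref{main}, which in the notation of this section reads as follows.

\begin{theorem}
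Every morphism $\varphi:Y\to X$ of orbifolds is good. Moreover, for any function $g$ on an orbifold $Y$, the map $\HKR:CN_Z(Y,g)\to\DR_Z(IY,g)$ is an isomorphism whenever $Z\cap\Crit(g)\subset g^{-1}(0)$.
\end{theorem}
\begin{proof}
Choose $\psi:Y'\to Y$ and $\xi$ as in Lemma \ref{cover}, and give $Y'$ the support $\psi^{-1}Z$. By Lemma \ref{elementary}, both $\psi$ and $\varphi\psi$ are good. Hence (\ref{cocycle}) gives $e(\varphi)\circ\psi_*=0$. By the projection formula and additivity,
\begin{equation}\label{split}
\psi_*\circ(\xi\cdot\psi^*)=\id\quad\text{on }CN_Z(Y,g).
\end{equation}
Therefore $e(\varphi)=0$.

For the second statement we first reduce to $Z\subset g^{-1}(0)$. Replacing $Z$ by $Z\cap g^{-1}(0)$ does not change $MF_Z(Y,g)$. The section $\rho^*dg$ of $\rho^*\Omega^1_Y$ is invariant, so $\Crit(\rho^*g)=\rho^{-1}\Crit(g)$. The complex $(\Omega^\bullet_{IY},-dg\wedge)$ is exact away from this locus. Thus the replacement does not change $\DR_Z(IY,g)$ modulo $u$, and hence does not change it in $\mathbf D$.

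Suppose that $Y=T\times B\mu_r$. Then $CN_Z(Y,g)$ is a sum of copies of $CN_Z(T,g)$ indexed by the characters $\eta$, and $\DR_Z(IY,g)$ is a sum of copies of $\DR_Z(T,g)$ indexed by $\zeta\in\mu_r$. By (\ref{linear}), the HKR map is the invertible matrix $(\eta(\zeta))$ tensored with the HKR map of $T$. It is an isomorphism by Proposition \ref{scheme}(ii).

For general $Y$, goodness of $\psi$ for the zero function gives $\psi_!\Ch(\xi)=\Ch(\psi_*\xi)=1$ in the cohomology of $\DR(IY,0)$. By (G2), the map $\psi_!\circ(\Ch(\xi)\cdot(I\psi)^*)$ is the identity of $\DR_Z(IY,g)$. Together with (\ref{split}), (\ref{linear}) and $e(\psi)=0$, this makes the HKR map of $Y$ a retract of the HKR map of $Y'$. A retract of an isomorphism is an isomorphism.
\end{proof}

\begin{rmk}\label{divisor}
Let $X$ be a variety with $\Crit(f)\subset f^{-1}(0)$, and let $i:Y\to X$ be a smooth divisor with $f|_Y=0$. Folding of complexes, $D^b(\mathrm{coh}\,Y)\to MF(Y,0)$, is compatible with $i_*$ and with the HKR maps. We have
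$$\Td(T_i)=\Td(\oo_Y(Y))^{-1}=\sum_{q\ge0}\frac{c_1(\oo_Y(-Y))^q}{(q+1)!},$$
which is the class used in \cite{Nordstrom}. By (G3), the Gysin map is the connecting morphism of the residue sequence, with its sign convention fixed by $i_*1=c_1(\oo_X(Y))$ for the zero function. So Theorem \ref{main} modulo $u$ is \cite[Theorem 1]{Nordstrom} in this case.
\end{rmk}

\subsection{Arbitrary dg functors}
In this subsection $g$ and $f$ have no critical value other than $0$. This can be arranged by deleting the other critical fibres, which does not change the categories up to Morita equivalence. The next lemma is due to Preygel \cite{Preygel}. We include a proof for our model.

\begin{lemma}\label{thom}
External product $MF(Y,-g)\otimes MF(X,f)\to MF(Y\times X,f-g)$ is a Morita equivalence. Every dg functor $\Phi:MF(Y,g)\to\perf MF(X,f)$ is isomorphic to $\pi_{X*}(K\otimes\pi_Y^*(-))$ for some $K\in\perf MF(Y\times X,f-g)$.
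\end{lemma}
\begin{proof}
External product is fully faithful by the Künneth formula. Let $Y_0$ and $X_0$ be the reduced zero fibres. The critical locus of $f-g$ lies in $Y_0\times X_0$. By Section \ref{mf}, the target is split-generated by coherent factorizations whose components are supported there. Filter these by powers of the ideal of $Y_0\times X_0$, and then by the kernel of $\delta$. This shows that coherent sheaves on $Y_0\times X_0$ split-generate the target. The bounded derived category of such sheaves is split-generated by external products \cite[Sections 3.3 and 4.2]{DG}. This proves the first statement.

The identity functor of $MF(Y,g)$ has as its kernel the coherent factorization $\Delta_*\oo_Y$. By the first statement for $Y\times Y$, the identity bimodule is split-generated by the bimodules $\mathrm{Hom}(P,-)\otimes P'$. Hence $\Phi$ is split-generated by the bimodules $\mathrm{Hom}(P,-)\otimes\Phi(P')$. So it is a perfect bimodule, and the first statement provides $K$.
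\end{proof}

\begin{lemma}\label{propersupport}
The kernel $K$ lies in $\perf MF_V(Y\times X,f-g)$ for a closed subset $V$ which is proper over $X$.
\end{lemma}
\begin{proof}
The $\Z/2$-graded complex $A=K\otimes K^\vee$ has coherent cohomology sheaves. Let $V$ be their support. Then $K$ is zero outside $V$, and the argument of Section \ref{mf} shows that $K$ is a summand of an object of $MF_V$.

For a coherent sheaf $\cG$ on $Y\times X$, the object $K^\vee\otimes\cG$ is split-generated by objects $P\boxtimes Q^\vee$ with $P\in MF(Y,g)$ and $Q\in MF(X,f)$, by Lemma \ref{thom}. We have
$$\pi_{X*}\big(K\otimes(P\boxtimes Q^\vee)\big)\cong\Phi(P)\otimes Q^\vee.$$
It follows that $\pi_{X*}(A\otimes\cG)$ has coherent cohomology for every $\cG$.

Suppose that $V$ is not proper over $X$. Then there are a smooth connected curve $C$ and a finite morphism $c:C\to V$ such that $\pi_Xc$ is not proper. To see this, choose finite surjections from schemes $X'\to X$ and $V'\to V\times_XX'$. Compactify $V'$ over $X'$, and take an irreducible curve through a boundary point which meets $V'$. The normalization of its intersection with $V'$ is the required curve. It is not complete, so it is affine, and $\pi_Xc$ is an affine morphism.

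The derived fibre of $A$ at a closed point is computed by a Koszul complex. By Nakayama's lemma it is nonzero at every closed point of $V$. Thus $c^*A$ has full support. Over a Dedekind domain a $\Z/2$-graded complex is quasi-isomorphic to its cohomology, so $c^*A$ has a shift of a line bundle $L$ as a direct summand. Take $\cG=c_*L^{-1}$. Then a shift of $(\pi_Xc)_*\oo_C$ is a summand of $\pi_{X*}(A\otimes\cG)$, so this sheaf is coherent. The affine morphism $\pi_Xc$ is therefore finite, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{functors}]
By Lemmas \ref{thom} and \ref{propersupport}, the morphism $CN(\Phi)$ is the composite
$$CN(Y,g)\xrightarrow{\pi_Y^*}CN(Y\times X,g)\xrightarrow{K\otimes-}CN_V(Y\times X,f)\xrightarrow{\pi_{X*}}CN(X,f).$$
Apply (\ref{linear}) to the first arrow, (\ref{kernel}) to the second, and Theorem \ref{main} to the third. Since $T_{\pi_X}=\pi_Y^*T_Y$, this gives the stated formula.
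\end{proof}

\end{document}
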